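\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\J}{\mathcal J}
\newcommand{\g}{\mathbf g}
\newcommand{\ol}{\overline}
\newcommand{\N}[3]{\mathcal N_{#1}(#2,#3)}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\En}{\mathcal E}
\numberwithin{equation}{section}

\title[Nekrashevych algebras and the limit space]{Nekrashevych algebras and the dimensions of the limit space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A contracting self-similar group gives rise to a finitely presented algebra, its Nekrashevych algebra, and to a compact space, its limit space. We show that the cohomological dimension and the conformal dimension of the space can be recovered from the algebra.

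Outside an explicit finite set of characteristics, the Nekrashevych algebra and its simple quotient are homologically smooth, and their weak, global and Hochschild dimensions all equal one plus the cohomological dimension of the limit space. In the remaining characteristics these dimensions are infinite for the Nekrashevych algebra. Over every field, we express the combinatorial $p$-moduli of the limit space through ranks of linear maps on graded modules. It follows that the Ahlfors regular conformal dimension is a graded Morita invariant. No Hausdorff assumption is made. We apply the results to multispinal groups and to iterated monodromy groups of rational maps.
\end{abstract}

\maketitle

\section{Introduction}

Contracting self-similar groups are the algebraic counterparts of expanding dynamical systems. Each of them has a compact limit space $\J$, and for the iterated monodromy group of a post-critically finite rational map this is the Julia set~\cite{selfsimilar}. The Grigorchuk group and the Gupta--Sidki groups also belong to this class. Like the boundary of a hyperbolic group, the limit space carries a canonical quasisymmetry class of metrics. Besides its topological dimension it therefore has an Ahlfors regular conformal dimension, the infimum of the Hausdorff dimensions of the Ahlfors regular metrics in the class; see~\cite{Nekconf}.

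Nekrashevych attached to a self-similar group $G$ over an alphabet $X$ a $C^\ast$-algebra~\cite{Nekcstar}, and later an algebra $\N KGX$ over any field $K$~\cite{Nekgpd}. The trivial group yields the Cuntz and Leavitt algebras. Since the underlying groupoid need not be Hausdorff, attention first went to simplicity~\cite{CEPSS}. Steinberg and Szak\'acs~\cite{SS} showed that $\N KGX$ has a unique simple quotient and decided, for contracting groups, over which fields it is simple. The $C^\ast$-algebra of a contracting group is simple exactly when the complex algebra is~\cite{GNSV}.

The next question is how much of the dynamics these algebras retain. The $C^\ast$-algebras retain little. For a hyperbolic rational map they are classified by $K$-theory, which depends only on the degree and on the lengths of the attracting cycles~\cite{Nekcstar}. Nekrashevych does recover the Julia set in~\cite{Nekcstar} with the help of the gauge action, but that reconstruction is analytic and has no evident counterpart over an arbitrary field.

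In this paper we show that the discrete algebra sees both the topology and the conformal geometry of $\J$. Call a prime $\ell$ \emph{exceptional} for $G$ if some $g\in G$ of order $\ell$ satisfies $g(w)=w$ and $g|_w=g$ for a non-empty word $w$. Such an element lies in the nucleus, so there are finitely many exceptional primes and they can be read off the nucleus. Our first main result, Theorem~\ref{t:main}, states that for every contracting group
\[
\operatorname{gl.dim}\N KGX=\begin{cases}\infty, & \text{if the characteristic of $K$ is exceptional,}\\ 1+\dim_K\J, & \text{otherwise,}\end{cases}
\]
where $\dim_K$ is cohomological dimension over $K$. The same formula gives the weak and Hochschild dimensions. In the second case the algebra is homologically smooth, and the conclusions hold also for its simple quotient. This is an analogue for Nekrashevych algebras of the Bestvina--Mess formula for hyperbolic groups~\cite{BM}.

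Our second main result, Theorem~\ref{t:moduli}, concerns the natural $\mathbb Z$-grading. For a graded algebra $A$ and $1<p<\infty$ we define a number $\Theta_p(A)$, using only dimensions of subspaces of $A$-modules. We prove that, over every field, $\Theta_p(\N KGX)$ is the asymptotic combinatorial $p$-modulus of the Schreier graphs of $G$. By a theorem of Nekrashevych~\cite{Nekconf}, which builds on work of Carrasco Piaggio~\cite{Carrasco}, the conformal dimension of a limit space that is not totally disconnected is then
\[\inf\{p>1:\Theta_p(\N KGX)<1\}.\]
In particular, the conformal dimension of the Julia set of a post-critically finite hyperbolic rational map depends only on the graded Morita equivalence class of a finitely presented algebra over the two-element field. We do not know whether the grading can be dispensed with here, and we do not claim that the algebra determines $\J$ itself.

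Let us indicate the closest earlier work. Leavitt path algebras of finite graphs are hereditary~\cite{LeavittBook}, and Ara and Corti\~nas distinguished tensor products of Leavitt algebras by Hochschild homology~\cite{AC}. Steinberg bounded the global dimension for certain partial actions of free groups~\cite{Stpartial}. Miller and Steinberg~\cite{MS} computed the homology of the groupoid of a self-similar group from an exact sequence involving the transfer, and cones of a similar kind compute the Hochschild homology of Exel--Pardo algebras~\cite{ACM}. Our resolution is a bimodule form of this construction, which we cut down to a Rips complex of the nucleus; compare~\cite{Nekmodels}. We pass to $\J$ through the fibre products of its symbolic cover, as is done in the homology theory of Smale spaces, cf.~\cite{PY}. For the second theorem we must turn subspaces into functions, and for this we adapt the averaging argument by which Bartholdi compared amenability of groups and of group algebras~\cite{Bartholdi}.

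Section~\ref{s:prelim} collects what we need about contracting groups and their algebras, and Section~\ref{s:limit} describes the limit space. The resolution is built in Section~\ref{s:res} and used in Section~\ref{s:hom} to compute the homological dimensions. Section~\ref{s:conf}, which depends only on Section~\ref{s:prelim}, treats conformal dimension. Examples are given in Section~\ref{s:ex}.

\section{Contracting groups and their algebras}\label{s:prelim}

Let $X$ be a finite alphabet with $|X|\geq 2$. A \emph{self-similar group} is a group $G$ of length-preserving permutations of $X^\ast$ in which each $g$ has, for each word $w$, a \emph{section} $g|_w\in G$ with $g(wv)=g(w)g|_w(v)$ for all $v$. It acts also on the space $X^\omega$ of right infinite words. Throughout, $G$ is \emph{contracting}: there is a finite set containing the sections of any given element at all sufficiently long words. The least such set is the \emph{nucleus} $N$. It contains $1$ and is closed under sections and inverses. We write $M=X^\ast G$ for the monoid with $gx=g(x)g|_x$. By~\cite[Proposition~2.11.5]{selfsimilar}, the submonoid generated by a finite subset of $XG$ is contained in $X^\ast Q$ for some finite $Q\subseteq G$.

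The \emph{Nekrashevych algebra} $R=\N KGX$ is generated by $KG$ and elements $x,x^\ast$, for $x\in X$, subject to
\[gx=g(x)g|_x,\qquad y^\ast x=\delta_{x,y},\qquad \sum_{x\in X}xx^\ast=1.\]
It has an involution with $g^\ast=g^{-1}$. It is graded by giving $x$, $g$, $x^\ast$ the degrees $1$, $0$, $-1$. Omitting the last relation yields the contracted algebra $K_0S$ of an inverse semigroup $S$. The non-zero elements of $S$ are uniquely of the form $ugv^\ast$ with $u,v\in X^\ast$ and $g\in G$, and they act on finite and infinite words by the partial maps $vw\mapsto ug(w)$. In $R$ we have
\begin{equation}\label{e:refine}
ugv^\ast=\sum_{w\in X^k}ug(w)\,g|_w\,(vw)^\ast\qquad (k\geq 0).
\end{equation}

We use the following facts from~\cite[Section~5.1]{SS}. An element $a\in K_0S$ vanishes in $R$ if and only if $aX^k=0$ for some $k$. It is called \emph{singular} if for each word $u$ there is a word $v$ with $auv=0$. The singular elements form an ideal, which is the kernel of the action on the vector space $KX^\omega$ with basis $X^\omega$. Its image $I$ is the unique maximal ideal of $R$. Finally, an element $\sum_u ua_u$ with $a_u\in KG$ is singular if and only if every $a_u$ is. We put $\ol R=R/I$. This algebra is graded, since the homogeneous components of a singular element are singular.

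We shall also need the following observation about exceptional primes.
\begin{itemize}
\item[(E)] If $g\in N$ has prime order $\ell$, and $g(w)=w$ and $g|_w\neq 1$ for some word with $|w|\geq |N|$, then $\ell$ is exceptional.
\end{itemize}
Indeed, the sections of $g$ at the prefixes of $w$ all have order $\ell$, and two of them coincide. Characteristic zero is never considered exceptional.

\begin{Lem}\label{l:stab}
Let $H\leq G$ be a finitely generated subgroup fixing $\zeta\in X^\omega$, and let $q\in G$. For all sufficiently long prefixes $w$ of $\zeta$ we have $(qH)|_w\subseteq N$, and the kernel of the homomorphism $h\mapsto h|_w$ on $H$ does not depend on $w$.
\end{Lem}
\begin{proof}
These kernels increase with $w$; let $H_\infty$ be their union. Among any $|N|+1$ elements of $H$, two have the same section at a long prefix. Thus $H_\infty$ has finite index in $H$ and is finitely generated, so the kernels stabilize. The set $(qH)|_w=q|_wH|_w$ is then finite, and its further sections along $\zeta$ eventually lie in $N$.
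\end{proof}

\begin{Lem}\label{l:paths}
For each $c\geq 1$, the following holds for all sufficiently long words $u$. If $n_1,\dots,n_r\in N$ and the words $n_i\cdots n_1(u)$, $0\leq i\leq r$, take at most $c$ values, then $(n_r\cdots n_1)|_u\in N$.
\end{Lem}
\begin{proof}
For each of these values $v$ choose $q_v\in N^c$ with $q_v(u)=v$, taking $q_u=1$. Inserting the factors $q_vq_v^{-1}$ shows that $n_r\cdots n_1\in q\langle Q\rangle$, where $q\in N^c$ and $Q$ is a subset of $N^{2c+1}$ fixing $u$. There are finitely many pairs $(q,Q)$. For a given pair, the set of words $u$ fixed by $Q$ with $(q\langle Q\rangle)|_u\not\subseteq N$ is closed under prefixes. It is finite by K\H onig's lemma and Lemma~\ref{l:stab}.
\end{proof}

\section{The limit space}\label{s:limit}

Two left infinite words $\cdots x_2x_1$ and $\cdots y_2y_1$ are \emph{asymptotically equivalent} if, for each $n$, some element of $N$ takes $x_n\cdots x_1$ to $y_n\cdots y_1$. The \emph{limit space} $\J$ is the quotient of $X^{-\omega}$ by this relation. It is compact, metrizable and finite dimensional. It is connected if $G$ is finitely generated and spherically transitive. See~\cite[Section~3.6]{selfsimilar}.

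The \emph{cohomological dimension} $\dim_K\J$ is the largest $m$ such that $H^m_c(O,K)\neq 0$ for some open $O\subseteq \J$. Every sheaf of $K$-vector spaces on $\J$ has vanishing cohomology in degrees above $\dim_K\J$. This number is at most the covering dimension, and it is zero exactly when $\J$ is totally disconnected. See~\cite[Section~II.16]{Bredon}.

For $\g=(g_1,\dots,g_k)\in G^k$ and $w\in X^\ast$, put $w_k=w$ and $w_{i-1}=g_i(w_i)$, and define
\[\g(w)=w_0,\qquad \g|_w=(g_1|_{w_1},\dots,g_k|_{w_k}).\]
Consider the finite sets
\[\Delta_k=\{(g_1,\dots,g_k)\in G^k: g_ig_{i+1}\cdots g_j\in N\text{ for all } i\leq j\},\]
where $\Delta_0$ consists of the empty tuple. A product of consecutive entries of $\g|_w$ is a section of the corresponding product for $\g$. Hence $\Delta_k$ is closed under sections, and each $\g\in G^k$ satisfies $\g|_w\in\Delta_k$ for all sufficiently long $w$.

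Let $E_k$ be the inverse limit of the finite sets $\Delta_k\times X^n$ under the maps $(\g,xw)\mapsto(\g|_x,w)$. A point of $E_k$ consists of a word $\xi=\cdots x_2x_1$, its \emph{source}, and tuples $\g^{(n)}\in\Delta_k$ with $\g^{(n)}|_{x_n}=\g^{(n-1)}$. Let $\pi_k\colon E_k\to\J$ send a point to the class of its source.

Regard a point of $E_1$ as an arrow from $\xi$ to $\cdots y_2y_1$, where $y_n=g^{(n)}(x_n)$. Composable arrows can be multiplied termwise. The terms of the product lie in $N$, because they are sections of elements of $N^2$ at arbitrarily long words. Thus $E_1$ is a groupoid over $E_0=X^{-\omega}$, and $E_k$ is its set of composable $k$-tuples. By K\H onig's lemma its orbits are the asymptotic equivalence classes. At most $|N|$ arrows have a given source, so each $\pi_k$ has finite fibres.

If an isotropy arrow has prime order $\ell$, then its terms $g^{(n)}$ have order $\ell$ for all large $n$. By (E), \emph{only exceptional primes divide the orders of the isotropy groups of $E_1$.}

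\section{A resolution built from the nucleus}\label{s:res}

Let $T=KM$ be the monoid algebra. There is a natural homomorphism $T\to R$, which need not be injective.

\begin{Lem}\label{l:flat}
As a left $T$-module, $R$ is the direct limit of the free modules $\bigoplus_{v\in X^k}Tv^\ast$ under the maps $v^\ast\mapsto\sum_x x(vx)^\ast$. In particular, it is flat. Moreover, multiplication $R\otimes_TR\to R$ is an isomorphism.
\end{Lem}
\begin{proof}
The left $T$-module $K_0S$ is free on the elements $v^\ast$. The element $f=1-\sum_xxx^\ast$ commutes with $G$ and satisfies $fx=0=x^\ast f$. The ideal that it generates is therefore $\sum_vTfv^\ast$. Since $fv^\ast=v^\ast-\sum_xx(vx)^\ast$, the first claim follows. In $R\otimes_TR$ we have
\[1\otimes x^\ast=\sum_{y\in X}x^\ast y\otimes y^\ast=\sum_{y\in X}x^\ast\otimes yy^\ast=x^\ast\otimes 1.\]
So $a\otimes b=ab\otimes 1$ for all $a,b\in R$, which gives the last claim.
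\end{proof}

Let $W$ be a right $T$-module. Consider the bar complex $\widetilde P_k(W)=W\otimes_KK[G^k]\otimes_KR$, with differential
\begin{align*}
\partial(a[g_1,\dots,g_k]b)={}&ag_1[g_2,\dots,g_k]b+\sum_{i=1}^{k-1}(-1)^ia[g_1,\dots,g_ig_{i+1},\dots,g_k]b\\
&+(-1)^ka[g_1,\dots,g_{k-1}]g_kb.
\end{align*}
The identities $gx=g(x)g|_x$ and $g(x)^\ast g=g|_xx^\ast$ show that
\[\tau(a[\g]b)=\sum_{x\in X}a\,\g(x)\,[\g|_x]\,x^\ast b\]
defines a chain map. The modules $P_k(W)=W\otimes_KK[\Delta_k]\otimes_KR$ form a subcomplex invariant under $\tau$.

\begin{Prop}\label{p:res}
The mapping cone of $1-\tau\colon P(W)\to P(W)$ is a resolution of $W\otimes_TR$.
\end{Prop}
\begin{proof}
Let $H_k(W)$ be the homology of the cone of $1-\tau$ on $\widetilde P(W)$. This is a homological $\delta$-functor of $W$ that commutes with direct sums. The module $H_0(W)$ is the quotient of $W\otimes_{KG}R$ by the relations $a\otimes b=\sum_xax\otimes x^\ast b$. These are equivalent to the relations $a\otimes xb=ax\otimes b$, so $H_0(W)=W\otimes_TR$.

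Since $T$ is a free right $KG$-module, the only homology of $\widetilde P(T)$ is $T\otimes_{KG}R$, in degree zero. There $\tau$ raises the word length in $T$ by one, so $1-\tau$ is injective. Thus $H_k$ vanishes on free modules for $k>0$. It follows that $H_k(W)\cong\Tor_k^T(W,R)$, which is zero for $k>0$ by Lemma~\ref{l:flat}.

Finally, $\tau^n(a[\g]b)$ involves only the tuples $\g|_w$ with $w\in X^n$. Hence $\tau$ is locally nilpotent on $\widetilde P(W)/P(W)$, and $1-\tau$ is an automorphism of this quotient. The two cones therefore have the same homology.
\end{proof}

\begin{Rem}\label{r:automaton}
The proof applies equally if $N$ is replaced, in the definition of $\Delta_k$, by any larger finite set closed under sections.
\end{Rem}

We use two cases of the proposition. Taking $W=R$ gives a resolution of $R$ by finitely generated free $R$-bimodules. Taking $W=K$, with $M$ acting trivially, gives a resolution of
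\[D=K\otimes_TR\]
by finitely generated free right $R$-modules. By Lemma~\ref{l:flat}, $D$ is the module of locally constant functions $X^\omega\to K$. Here $1\otimes v^\ast$ is the characteristic function of $vX^\omega$, and $S$ acts by precomposition.

For a right $KG$-module $V$, let $C^k_n(V)$ be the space of maps $\Delta_k\times X^n\to V$. Define
\begin{align*}
\delta c(g_1,\dots,g_{k+1};w)={}&c(g_2,\dots,g_{k+1};w)+\sum_{i=1}^k(-1)^ic(g_1,\dots,g_ig_{i+1},\dots,g_{k+1};w)\\
&+(-1)^{k+1}c(g_1,\dots,g_k;g_{k+1}(w))\cdot g_{k+1}|_w.
\end{align*}
This makes $C_n(V)$ a cochain complex, and $\rho c(\g;xw)=c(\g|_x;w)$ defines a chain map $\rho\colon C_n(V)\to C_{n+1}(V)$. We abbreviate $C_0(V)$ to $C(V)$.

If $V$ is a right $R$-module, then $C(V)=\operatorname{Hom}_R(P(K),V)$, and we put $\epsilon_w(v)=vw^\ast$. If $V$ is an $R$-bimodule, we let $G$ act on it by $v\cdot g=g^{-1}vg$ and put $\epsilon_w(v)=wvw^\ast$. Multiplying the value of a cochain at $\g$ on the left by $(g_1\cdots g_k)^{-1}$ then identifies the complex of bimodule maps $P(R)\to V$ with $C(V)$. In both cases $\tau$ induces the map
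\[\Phi c(\g)=\sum_{x\in X}\epsilon_x(c(\g|_x)),\]
and Proposition~\ref{p:res} gives an exact sequence
\begin{equation}\label{e:les}
H^{k}(C(V))\xrightarrow{1-\Phi}H^{k}(C(V))\to\Ext^{k+1}\to H^{k+1}(C(V))\xrightarrow{1-\Phi}H^{k+1}(C(V)).
\end{equation}
The middle term is $\Ext^{k+1}_R(D,V)$ for a right module, and the Hochschild cohomology $H\!H^{k+1}(R,V)$ for a bimodule.

In both cases we also have $\epsilon_{g(w)}(v)\cdot g=\epsilon_w(v\cdot g|_w)$. So $\sigma_nc(\g)=\sum_{w\in X^n}\epsilon_w(c(\g;w))$ is a chain map $C_n(V)\to C(V)$, and
\begin{equation}\label{e:factor}
\Phi^n=\sigma_n\rho^n.
\end{equation}

\section{Homological dimension}\label{s:hom}

Recall that the \emph{Hochschild dimension} of an algebra is its projective dimension as a bimodule. It is an upper bound for the left and right global dimensions, which in turn are upper bounds for the weak dimension. An algebra is \emph{homologically smooth} if it has a finite resolution by finitely generated projective bimodules. In this section $m=\dim_K\J$.

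\subsection{The upper bound}
The direct limit $C_\infty^k(V)$ of the spaces $C_n^k(V)$ under $\rho$ is the space of locally constant maps $E_k\to V$. For $O\subseteq\J$ open, let $C_\infty(O,V)$ be the subcomplex of cochains that vanish outside the preimage of $O$.

\begin{Prop}\label{p:sheaf}
Suppose that the characteristic of $K$ is not exceptional.
\begin{enumerate}
\item $H^k(C_\infty(V))=0$ for all $k>m$ and all right $KG$-modules $V$.
\item $H^k(C_\infty(O,K))\cong H^k_c(O,K)$ for all $k$ and all open $O\subseteq\J$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\mathcal A^k$ be the direct image under $\pi_k$ of the constant sheaf $V$. Since $\pi_k$ is a map of compact Hausdorff spaces, a section of $\mathcal A^k$ over a closed set $Z$ is a locally constant map on $\pi_k^{-1}(Z)$. Such a map extends to the profinite space $E_k$. So $\mathcal A^k$ is soft.

The formula for $\delta$ makes $\mathcal A^\bullet$ a complex of sheaves. Its stalk at $z$ is the cochain complex of the finite connected groupoid $\pi_1^{-1}(z)$ with coefficients in $V$, where an arrow acts through its term $g^{(0)}$. The cohomology of this complex is that of an isotropy group. It vanishes in positive degrees, since the order of that group is invertible in $K$. Hence $\mathcal A^\bullet$ is a soft resolution of the sheaf $\mathcal V=\ker(\mathcal A^0\to\mathcal A^1)$. Therefore $H^k(C_\infty(V))=H^k(\J,\mathcal V)$, which gives (1).

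If $V=K$, then $\mathcal V$ is the constant sheaf, because $\pi_0$ is a quotient map. The compactly supported sections of $\mathcal A^\bullet$ over $O$ form the complex $C_\infty(O,K)$. This gives (2).
\end{proof}

\begin{Cor}\label{c:upper}
If the characteristic of $K$ is not exceptional, then $R$ is homologically smooth of Hochschild dimension at most $m+1$.
\end{Cor}
\begin{proof}
Let $V$ be a bimodule and $k>m$. By Proposition~\ref{p:sheaf}, each class in $H^k(C(V))$ is killed by a power of $\rho$. By~\eqref{e:factor} it is killed by a power of $\Phi$. So $1-\Phi$ is bijective on $H^k(C(V))$, and~\eqref{e:les} yields $H\!H^{m+2}(R,V)=0$. Truncating the bimodule resolution from Proposition~\ref{p:res} now gives a finite resolution by finitely generated projectives.
\end{proof}

\subsection{The lower bound}
The global cohomology of $\J$ may vanish in degree $m$, as it does for an interval. To reach local cohomology we show that a bound on the projective dimension of $D$ gives a single formula expressing cocycles as coboundaries. When this formula is applied at a fine scale, it barely enlarges supports.

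\begin{Prop}\label{p:lower}
If the characteristic of $K$ is not exceptional, then $D$ has flat dimension at least $m+1$.
\end{Prop}
\begin{proof}
As $D$ has a resolution by finitely generated free modules, its flat and projective dimensions agree. Suppose that they are at most $m$.

Let $Z$ be the cokernel of $\partial\colon P_{m+1}(K)\to P_m(K)$. It is a graded right $R$-module, and $z(\g)=[\g]$ defines a cocycle $z\in C^m(Z)$ of degree zero. By~\eqref{e:les}, $1-\Phi$ is surjective on the graded space $H^m(C(Z))$. Write the class of $z$ as $(1-\Phi)\sum_jy_j$, where the sum is finite and $y_j$ has degree $j$. Since $\Phi$ has degree $-1$, comparing components shows that $y_j=0$ for $j>0$, and that $y_{-j}$ is the class of $\Phi^jz$ for $j\geq 0$. Hence $\Phi^hz$ is a coboundary for some $h$.

Every cocycle $c\in C^m(V)$, for any right $R$-module $V$, is the image of $z$ under a homomorphism $Z\to V$. So there are elements $a_{\g,\g'}\in R$ of degree $-h$, independent of $V$ and $c$, such that
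\begin{equation}\label{e:formula}
\Phi^hc=\delta y,\qquad\text{where}\quad y(\g')=\sum_{\g\in\Delta_m}c(\g)a_{\g,\g'}\quad(\g'\in\Delta_{m-1}).
\end{equation}
When $m=0$ this means that $\Phi^hc=0$, and we take $y=0$ below.

Let $O\subseteq\J$ be open and let $c_\infty\in C^m_\infty(O,K)$ be a cocycle. For large $n$ it is represented by cocycles $c_n\in C^m_n(K)$ with $c_{n+1}=\rho c_n$. Let $V$ be the space of functions $X^\ast\to K$ modulo those of finite support. Precomposition by the partial action of $S$ makes $V$ a right $R$-module, since $\sum_xxx^\ast$ fixes every non-empty word. Let $c(\g)\in V$ be the class of the function $w\mapsto c_{|w|}(\g;w)$. Then $c\in C^m(V)$ is a cocycle and $\Phi c=c$.

By~\eqref{e:formula}, for all large $n$ we have $c_n=\delta y_n$ for a cochain $y_n\in C_n^{m-1}(K)$. Here $y_n(\g';w)$ is a linear combination of values $c_{n-h}(\g;s(w))$, with $s$ ranging over a finite subset of $S$ that does not depend on $n$. We claim that the image of $y_n$ in $C_\infty(K)$ lies in $C_\infty(O,K)$ for large $n$.

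Suppose not. After passing to a subsequence we obtain a fixed $\g\in\Delta_m$, a fixed $s=uqv^\ast\in S$, and words $\xi_n\in X^{-\omega}$ with $\pi_0(\xi_n)\notin O$, such that
\[c_{n-h}(\g;s(w_n))\neq 0,\]
where $w_n$ is the suffix of $\xi_n$ of length $n$. By compactness we may assume that $\xi_n\to\xi$ and that, for each $j$, the image of $(\g,s(w_n))$ in $\Delta_m\times X^j$ is eventually constant. These eventual values define a point $e\in E_m$ with $c_\infty(e)\neq 0$. Thus $\pi_m(e)\in O$, whereas $\pi_0(\xi)\notin O$.

On the other hand, fix $j$. For large $n$, the suffix of length $j$ of $s(w_n)$ is the image of that of $w_n$ under a section of $q$ at a long word, hence under an element of $N$. So the source of $e$ is asymptotically equivalent to $\xi$, and $\pi_m(e)=\pi_0(\xi)$. This contradiction proves the claim.

Thus $c_\infty$ is a coboundary in $C_\infty(O,K)$. By Proposition~\ref{p:sheaf}, $H^m_c(O,K)=0$ for all open $O$, contrary to the definition of $m$.
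\end{proof}

\begin{Prop}\label{p:bad}
If the characteristic $\ell$ of $K$ is exceptional, then $D$ has infinite flat dimension.
\end{Prop}
\begin{proof}
Choose $g$ of order $\ell$ and a non-empty word $w$ with $gw=wg$ in $M$. The idempotents $e_n=w^n(w^n)^\ast$ decrease and commute with $g$. Let $F$ be the direct limit of the left ideals $Re_n$ under the maps $a\mapsto ae_{n+1}$. It is an $R$-$K\langle g\rangle$-bimodule, flat over $R$. Moreover $D\otimes_RF=\varinjlim De_n$ is the space of germs of locally constant functions at $w^\omega$. This is the trivial module $K$.

An element of $K_0S$ that vanishes in $R$ is annihilated by $e_n$ for large $n$. So $F=\varinjlim K_0Se_n$. Hence $F$ has a basis consisting of the elements $s\in S$ defined at $w^\omega$, where $s$ and $s'$ are identified if $se_n=s'e_n$ for some $n$. If $sg^i$ is identified with $s$, then $g^iw^n=w^n$ for large $n$, and so $g^i=1$. Therefore $F$ is free over $K\langle g\rangle$.

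It follows that tensoring a free resolution of $D$ with $F$ gives a free resolution of $K$ over $K\langle g\rangle$. Consequently
\[\Tor_k^R(D,F\otimes_{K\langle g\rangle}K)\cong H_k(\langle g\rangle,K)\neq 0\]
for all $k$.
\end{proof}

\subsection{The simple quotient}

\begin{Prop}\label{p:pure}
If the characteristic of $K$ is not exceptional, then $\ol R$ is flat as a left and as a right $R$-module.
\end{Prop}
\begin{proof}
The unique maximal ideal $I$ is invariant under the involution. By the usual criterion for flatness of a cyclic module, it suffices to show that $a\in aI$ for all $a\in I$. Represent $a$ by a singular element of $K_0S$. We claim that every $\zeta\in X^\omega$ has a prefix $v$ such that $av=avf_v$ for some singular $f_v\in KG$. Granting this, choose finitely many such $v$ whose cylinders partition $X^\omega$. Then in $R$ we have
\[a=\sum_v avv^\ast=a\sum_vvf_vv^\ast\in aI.\]

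To prove the claim, consider two elements $s,s'$ of the support of $a$ that are defined at $\zeta$. Either $s(w)=s'(w)$ for all long prefixes $w$ of $\zeta$, or $s(w)\neq s'(w)$ for all long prefixes. So for a sufficiently long prefix $w$, with $\zeta=w\zeta'$, we have $aw=\sum_uua_u$, where $a_u\in KG$ and the elements of the support of $a_u$ agree at $\zeta'$. We may therefore write $a_u=h_ub_u$ with $h_u\in G$ and $b_u\in KH$, where $H$ is a finitely generated subgroup fixing $\zeta'$. Each $a_u$ is singular, and hence so is each $b_u$.

By Lemma~\ref{l:stab} there is a prefix $w'$ of $\zeta'$ such that $H'=H|_{w'}$ lies in $N$ and taking further sections along $\zeta'$ is injective on $H'$. By (E), the order of $H'$ is invertible in $K$. We have $b_uw'=w'b_u'$, where $b'_u=(w')^\ast b_uw'$ is a singular element of $KH'$. By Maschke's theorem, the left ideal of $KH'$ generated by the $b_u'$ is generated by an idempotent $f$. Then $f$ is singular and $b_u'f=b_u'$ for all $u$. The claim holds with $v=ww'$ and $f_v=f$.
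\end{proof}

We can now prove the first main result.

\begin{Thm}\label{t:main}
Let $G$ be a contracting self-similar group over $X$ with limit space $\J$, and let $K$ be a field.
\begin{enumerate}
\item If the characteristic of $K$ is not exceptional, then $\N KGX$ and its simple quotient are homologically smooth. For each of them the weak, left global, right global and Hochschild dimensions equal $1+\dim_K\J$.
\item If the characteristic of $K$ is exceptional, then all four dimensions of $\N KGX$ are infinite.
\end{enumerate}
\end{Thm}
\begin{proof}
The statements about $R$ follow from Corollary~\ref{c:upper} and Propositions~\ref{p:lower} and~\ref{p:bad}. In case (1), the functor $\ol R\otimes_R(-)\otimes_R\ol R$ is exact by Proposition~\ref{p:pure}. It takes a resolution of $R$ of length $m+1$ by finitely generated projective bimodules to such a resolution of $\ol R$. Since $I$ annihilates $KX^\omega$, it annihilates $D$. Flat $\ol R$-modules are flat over $R$, so $D$ has flat dimension at least $m+1$ over $\ol R$ as well.
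\end{proof}

Thus $\dim_K\J$ is a Morita invariant of the ring $R$, and of $\ol R$, whenever the characteristic is not exceptional. We also see how rarely these algebras are Leavitt path algebras.

\begin{Cor}\label{c:hereditary}
The algebra $\N KGX$ is hereditary if and only if $\J$ is totally disconnected and the characteristic of $K$ is not exceptional. If $G$ is finitely generated and spherically transitive, then $\N KGX$ is not Morita equivalent to the Leavitt path algebra of a finite graph.
\end{Cor}
\begin{proof}
The first statement is immediate from Theorem~\ref{t:main}. Under the further hypotheses $\J$ is connected, and it is infinite because $\pi_0$ has finite fibres. Leavitt path algebras of finite graphs are hereditary~\cite{LeavittBook}.
\end{proof}

\section{Conformal dimension}\label{s:conf}

We recall some definitions from~\cite{Nekconf}. The Schreier graph $\Gamma_n$ has vertex set $X^n$. For $v\in X^n$ and $g\in N$ it has an edge $(v,g)$ from $v$ to $g(v)$, labeled by $g|_v$. A directed path that starts at $v$ and uses $g_1,\dots,g_r$ in turn is \emph{essential} if the product $(g_r\cdots g_1)|_v$ of its labels is not in $N$. A non-negative function $\varphi$ on the edges is \emph{admissible} if every essential path has $\varphi$-length at least $1$. Put
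\[M_p(n)=\inf_{\varphi\text{ admissible}}\ \sum_{(v,g)}\varphi(v,g)^p,\qquad \theta_p(G)=\lim_{n\to\infty}M_p(n)^{1/(np)}.\]
Nekrashevych proves that the limit exists and is non-increasing in $p\geq 1$, and that the Ahlfors regular conformal dimension of $\J$ is $\inf\{p:\theta_p(G)<1\}$; see~\cite[Theorem~1.3]{Nekconf}. We apply the last statement only when $\J$ is not totally disconnected, so that the conformal dimension is at least $1$. Fix $1<p<\infty$.

\subsection{The energy of a filtration}
By a \emph{filtration} in a vector space $V$ we mean a decreasing family $U=(U_t)_{0<t\leq 1}$ of subspaces of some finite dimensional subspace of $V$. For a linear operator $a$ on $V$, define the \emph{energy}
\[\En_p(a,U)=p(p-1)\iint_{0<s<t\leq 1}\dim\frac{aU_t+U_s}{U_s}\;(t-s)^{p-2}\,ds\,dt.\]
The energy is subadditive in $a$ and is unchanged when $a$ is multiplied by a non-zero scalar. It does not increase when $U$ is replaced by its image under a linear map commuting with $a$.

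Write $r_+=\max(r,0)$. For $\alpha,\beta\in[0,1]$ we have
\begin{equation}\label{e:layer}
p(p-1)\iint_{\beta<s<t<\alpha}(t-s)^{p-2}\,ds\,dt=(\alpha-\beta)_+^p.
\end{equation}
So if $a$ permutes a basis and $U_t$ is spanned by the basis vectors at which a function $f$ is at least $t$, then the energy is $\sum_\omega(f(\omega)-f(a\omega))_+^p$. The next lemma shows that arbitrary filtrations do no better than those coming from functions. The averaging in its proof follows the idea of~\cite{Bartholdi}.

\begin{Lem}\label{l:average}
Let $\Omega$ be a $G$-set and $U$ a filtration in $K\Omega$. There is a function $f\colon\Omega\to[0,1]$ such that:
\begin{enumerate}
\item $f=1$ on $\Omega\cap U_1$;
\item $f$ vanishes outside the supports of the vectors in $\bigcup_tU_t$;
\item $\sum_{\omega\in\Omega}(f(\omega)-f(g\omega))_+^p\leq\En_p(g,U)$ for all $g\in G$.
\end{enumerate}
\end{Lem}
\begin{proof}
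Give $\Omega$ a random total order whose restriction to each finite subset is uniformly distributed. For a finite dimensional subspace $W$, let $L(W)$ be the set of largest points of the supports of its non-zero vectors. Then $L$ preserves inclusions, and $|L(W)|=\dim W$ by Gaussian elimination. For a filtration $U'$, let $f_{U'}(\omega)$ be the length of the interval $\{t:\omega\in L(U'_t)\}$. Let $f$ be the expectation of $f_U$. Properties (1) and (2) are clear.

Both $L(gU_t)$ and $L(U_s)$ lie in $L(gU_t+U_s)$, so
\[|L(gU_t)\setminus L(U_s)|\leq\dim\frac{gU_t+U_s}{U_s}.\]
Integrating and using~\eqref{e:layer}, we find that for every order
\[\sum_{\omega\in\Omega}(f_{gU}(g\omega)-f_U(g\omega))_+^p\leq\En_p(g,U).\]
The distribution of the order is invariant under $g$, so the expectation of $f_{gU}(g\omega)$ is $f(\omega)$. Now (3) follows from Jensen's inequality.
\end{proof}

\subsection{An invariant of graded algebras}
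Let $A=\bigoplus_nA_n$ be a unital $\mathbb Z$-graded algebra and $V$ a graded left $A$-module. A \emph{shadow} in $V$ is a sequence of subspaces of the form $(L^nF)_{n\geq 0}$, where $L\subseteq A_1$ and $F\subseteq V_0$ are finite dimensional. Here and below, a product involving a subspace denotes a linear span.

We define $\Theta_p(A)$ to be the infimum of the numbers $\lambda>0$ with the following property.
\begin{itemize}
\item[$(\ast)$] For every graded left module $V$, every shadow $(W_n)$ in $V$ and every finite set $E\subseteq A_0$, there are a shadow $(W_n')$, a constant $C$ and, for all large $n$, filtrations $U^n$ in $V_n$ such that
\[W_n\subseteq U_t^n\subseteq W_n'\quad(0<t\leq 1)\qquad\text{and}\qquad\sum_{a\in E}\En_p(a,U^n)\leq C\lambda^{pn}.\]
\end{itemize}

Two graded $K$-algebras are \emph{graded Morita equivalent} if one is isomorphic, as a graded algebra, to the endomorphism algebra of a graded progenerator over the other; see~\cite[Section~2.3]{Hazrat}.

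\begin{Prop}\label{p:morita}
Let each of $A$ and $B$ be a Nekrashevych algebra or the simple quotient of one. If $A$ and $B$ are graded Morita equivalent, then $\Theta_p(A)=\Theta_p(B)$.
\end{Prop}
\begin{proof}
If $u_1,\dots,u_r$ are words, none a prefix of another, then $\bigoplus_i u_iA$ is a graded direct summand of $A$. The differences of their lengths can be prescribed. So every finitely generated graded projective right module is a summand of a shift of $A$. We may therefore assume that $B=eAe$ for an idempotent $e\in A_0$ with $AeA=A$.

Write $1=\sum_ia_ieb_i$, with $a_i$ and $b_i$ homogeneous of opposite degrees. The defining relations of $B$ give $e\in B_kB_{-k}$ for all $k\in\mathbb Z$. So we can arrange that $a_i\in A_0e$ and $b_i\in eA_0$.

By symmetry it suffices to show that $(\ast)$ passes from $A$ to $B$. Every graded $B$-module has the form $eV$ for a graded $A$-module $V$, and a shadow $(W_n)$ in $eV$ is a shadow in $V$. Given a finite set $E\subseteq B_0$, take filtrations $U^n$ and a shadow $(L^nF)$ in $V$ as in $(\ast)$. Since $e$ commutes with $E$, the filtrations $eU^n$ have no larger energy, and they still contain $W_n$. Inserting $1=\sum_i a_ib_i$ between consecutive factors gives $eL^nF\subseteq(L')^nF'$, where
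\[L'=\sum_jeLa_j+\sum_{i,j}b_iLa_j\subseteq B_1,\qquad F'=eF+\sum_ib_iF\subseteq eV_0.\]
So the filtrations $eU^n$ lie in a shadow of the $B$-module $eV$.
\end{proof}

For the rest of the section, $A$ is $R$ or $\ol R$. We first describe its shadows.

\begin{Lem}\label{l:shadow}
For every shadow $(W_n)$ in a graded $A$-module $V$, there are $j\geq 0$ and a finite dimensional $F_1\subseteq V_{-j}$ with $W_n\subseteq X^{n+j}F_1$ for all $n$. Conversely, each sequence $(X^{n+j}F_1)$ of this form is a shadow.
\end{Lem}
\begin{proof}
Let $W_n=L^nF$. By~\eqref{e:refine}, for some $j$ the space $L$ lies in the span of the elements $ugv^\ast$ with $|u|=j+1$, $|v|=j$ and $g\in N$. Put $F_0=\sum_{w\in X^j}w^\ast F$, so that $F\subseteq X^jF_0$. For $w\in X^j$, a non-zero product $(u_1g_1v_1^\ast)\cdots(u_ng_nv_n^\ast)w$ has the form $u_1g_1x_1g_2\cdots x_{n-1}g_n$ with $x_i\in X$. The factors $g_ix_i$ lie in a fixed finite subset of $XG$. So all these products lie in $X^{n+j}Q$ for a single finite set $Q\ni 1$, and we can take $F_1=QF_0$. For the converse take $L=KX$ and $F=X^jF_1$.
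\end{proof}

\subsection{Computation of the invariant}

\begin{Thm}\label{t:moduli}
Let $G$ be a contracting self-similar group over $X$, let $K$ be any field, and let $A$ be $\N KGX$ or its simple quotient. Then $\Theta_p(A)=\theta_p(G)$ for all $1<p<\infty$.
\end{Thm}
\begin{proof}
Suppose first that $\lambda>\theta_p(G)$. We verify $(\ast)$. By Lemma~\ref{l:shadow} we may assume that $W_n=X^{n+j}F_1$. By~\eqref{e:refine} and subadditivity, we may assume that $E$ consists of the elements $ugv^\ast$ with $u,v\in X^l$ and $g\in N$, for some $l$. Let $n$ be large and put $k=n+j-l$. Choose an admissible function $\varphi$ on $\Gamma_k$ with $\sum\varphi^p\leq\lambda^{pk}$.

For $b\in X^kG$, consider the paths in $\Gamma_k$ that start at some vertex $v$ and use elements $g_1,\dots,g_r$ with $g_r\cdots g_1v=b$ in $M$. Let $d(b)\in[0,\infty]$ be the infimum of their $\varphi$-lengths, and put $f(b)=(1-d(b))_+$. Then $f=1$ on $X^k$, and $f$ vanishes outside $X^kN$ by admissibility. Moreover
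\[f(b)-f(gb)\leq\varphi(v,g)\qquad\text{for } b\in vG,\ g\in N.\]
Put $U'_t=\sum_{f(b)\geq t}bF_1$. The dimension of $(gU'_t+U'_s)/U'_s$ is at most $\dim F_1$ times the number of $b$ with $f(b)\geq t$ and $f(gb)<s$. By~\eqref{e:layer},
\[\En_p(g,U')\leq\dim F_1\sum_{b\in X^kN}(f(b)-f(gb))_+^p\leq|N|\,\lambda^{pk}\dim F_1\qquad(g\in N).\]
Now let $U^n_t=X^lU'_t$. Then $X^{n+j}F_1\subseteq U_t^n\subseteq X^{n+j}NF_1$. For $u,v\in X^l$ we have $ugv^\ast U^n_t=ugU'_t$ and $uU'_s\subseteq U^n_s$. Hence $\En_p(ugv^\ast,U^n)\leq\En_p(g,U')$. This proves $(\ast)$, so $\Theta_p(A)\leq\theta_p(G)$.

Conversely, suppose that $\lambda$ satisfies $(\ast)$. Apply it to $V=A$, $W_n=KX^n$ and $E=N$. By Lemma~\ref{l:shadow}, the resulting spaces $U^n_t$ lie in the span of $X^{n+j}Y$, for some $j$ and some finite non-empty set $Y\subseteq S$ of elements of degree $-j$. Put $c=|X|^j|Y|$. Choose $k$ so large that Lemma~\ref{l:paths} holds for this $c$ and words of length $k$, and that $k\geq|v|$ for each $u'gv^\ast\in Y$. Note that $k$ does not depend on $n$.

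For each $u\in X^k$ choose $\zeta_u\in uX^\omega$. The map $a\mapsto a\zeta_u$ is a homomorphism of left modules $A\to KX^\omega$. Apply Lemma~\ref{l:average} to the image of $U^n$. We obtain a function $f_u\colon X^\omega\to[0,1]$, equal to $1$ on $X^n\zeta_u$, with
\[\sum_{g\in N}\sum_{\eta\in X^\omega}(f_u(\eta)-f_u(g\eta))_+^p\leq C\lambda^{pn}.\]
If $f_u(\eta)>0$, then $\eta\in X^{n+j}s(\zeta_u)$ for some $s\in Y$. The letters of $\eta$ in positions $n+1,\dots,n+k$ then form a word of $X^js(u)$. So on the support of $f_u$ this block of letters takes at most $c$ values.

Define a function on the edges of $\Gamma_{n+k}$ by
\[\varphi(v,g)=\max\{(f_u(\eta)-f_u(g\eta))_+: u\in X^k,\ \eta\in vX^\omega\}.\]
Then $\sum\varphi^p\leq|X|^kC\lambda^{pn}$. We claim that $\varphi$ is admissible. Consider a path of $\varphi$-length less than $1$ that starts at $wu$, with $|w|=n$ and $|u|=k$, and uses $g_1,\dots,g_r$. Since $f_u(w\zeta_u)=1$, the function $f_u$ is positive at each of the points $g_i\cdots g_1(w\zeta_u)$. We have $(g_i\cdots g_1)|_w=n_i\cdots n_1$, where $n_i\in N$ is the section of $g_i$ at $g_{i-1}\cdots g_1(w)$. By the previous paragraph, the words $n_i\cdots n_1(u)$ take at most $c$ values. Lemma~\ref{l:paths} gives
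\[(g_r\cdots g_1)|_{wu}=(n_r\cdots n_1)|_u\in N,\]
so the path is not essential. This proves the claim. Thus $M_p(n+k)\leq|X|^kC\lambda^{pn}$ for all large $n$, and $\theta_p(G)\leq\lambda$.
\end{proof}

Combining the theorem with Proposition~\ref{p:morita} and with Nekrashevych's formula for the conformal dimension, we obtain the following.

\begin{Cor}\label{c:conf}
Let $G$ and $H$ be contracting self-similar groups, possibly over different alphabets. Suppose that over some field their Nekrashevych algebras, or the simple quotients of these, are graded Morita equivalent. Then $\theta_p(G)=\theta_p(H)$ for all $1<p<\infty$. If neither limit space is totally disconnected, then the two limit spaces have the same Ahlfors regular conformal dimension.
\end{Cor}

\section{Examples}\label{s:ex}

\subsection{Multispinal groups}
A multispinal group~\cite[Section~7]{SS} is generated by two finite subgroups $G_0$ and $H_0$. The group $H_0$ acts freely on $X$ and has trivial sections. The group $G_0$ fixes every letter. Taking the section at a letter is either an automorphism of $G_0$ or a homomorphism $G_0\to H_0$, and both cases occur. The group is contracting, with nucleus contained in $G_0\cup H_0$.

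\begin{Thm}
The Nekrashevych algebra of a spherically transitive multispinal group has global dimension $2$ if the characteristic of $K$ does not divide $|G_0|$. Otherwise it has infinite global dimension.
\end{Thm}
\begin{proof}
A non-trivial element that equals its own section at a non-empty word lies in the nucleus, and hence in $G_0$. Conversely, if a letter $x$ induces an automorphism of order $r$, then $gx^r=x^rg$ for all $g\in G_0$. So the exceptional primes are the prime divisors of $|G_0|$. By Theorem~\ref{t:main} and the proof of Corollary~\ref{c:hereditary}, it remains to bound the dimension by $2$ when $|G_0|$ is invertible in $K$.

Define $\Delta_k$ using $G_0\cup H_0$, as in Remark~\ref{r:automaton}. Since $G_0\cap H_0=1$, we have $\Delta_k=G_0^k\cup H_0^k$. For a bimodule $V$ and $k\geq 2$, restriction therefore gives an isomorphism
\[H^k(C(V))\cong H^k(G_0,V)\oplus H^k(H_0,V)=H^k(H_0,V).\]
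Every class is represented by a normalized cocycle $c$. Then $\Phi c$ vanishes on $H_0^k$, because $H_0$ has trivial sections. So $\Phi=0$ on $H^k(C(V))$ for $k\geq 2$, and $H\!H^3(R,V)=0$ by~\eqref{e:les}.
\end{proof}

For the Grigorchuk group, the global dimension is thus $2$ in characteristic different from $2$, and infinite in characteristic $2$. The algebra of a Gupta--Sidki $\ell$-group is simple over every field~\cite{SS}. Its global dimension is nevertheless infinite in characteristic $\ell$, and it is $2$ in every other characteristic.

\subsection{Iterated monodromy groups}
Let $f$ be a post-critically finite rational map of degree at least $2$. Its iterated monodromy group is contracting, and the limit space is the Julia set~\cite[Section~6.4]{selfsimilar}. The Julia set is either the sphere or a continuum with empty interior. So in characteristic zero, the Nekrashevych algebra has global dimension $3$ if the Julia set is the whole sphere, and $2$ otherwise. Every value $n+1\geq 2$ occurs for some contracting group, since the iterated monodromy group of the doubling map of the $n$-torus has that torus as its limit space.

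Corollary~\ref{c:conf} separates algebras of the same global dimension. The rabbit and the airplane are quadratic polynomials whose critical point has period $3$. By the computation of $K$-theory in~\cite{Nekcstar} and the Kirchberg--Phillips theorem~\cite{Phillips}, their Nekrashevych $C^\ast$-algebras are stably isomorphic. Park~\cite{Park} proved that the Julia set of a post-critically finite hyperbolic polynomial has Ahlfors regular conformal dimension $1$ exactly when the polynomial has zero entropy on its Hubbard tree. This entropy is zero for the rabbit and positive for the airplane. Hence there is no field over which their Nekrashevych algebras are graded Morita equivalent.

\end{document}
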